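\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\sg{\sqrt{|g|}}
\newcommand\R{\mathcal{R}}

\begin{document}

\title{A convergent Galerkin method for self-gravitating neutron stars
without an artificial atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neutron star simulations have to evolve a fluid that ends at a moving
surface, together with the metric that it generates. The positivity limiter
of the \texttt{Nmesh} program avoids a separate artificial atmosphere, but it
keeps a density floor, can violate mass conservation, and comes with no error
estimate. We replace it by a convex minimization in each element, and couple
the resulting discontinuous Galerkin method to filtered spectral elements for
the metric. The matter is then physical at every point, there is no floor,
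and baryonic mass is exactly conserved. For cold matter, we prove that this
semi-discrete method converges to regular solutions of the full nonlinear
Einstein--Euler equations in 3+1 dimensions. No symmetry is assumed, and the
star surfaces may move freely through a fixed mesh. For the standard
$\Gamma=2$ polytrope, the metric, its first derivatives and the density
converge at second order, and spuriously ejected mass converges to zero at
fourth order. All results are analytic.
\end{abstract}

\section{Introduction}

Since the detection of GW170817~\cite{GW}, numerical models of neutron star
binaries have been compared directly with observations. The demand for more
accurate models has led several groups to adopt discontinuous Galerkin (DG)
methods~\cite{Hebert,Deppe,Nmesh,Muzzolon}. A main obstacle for these methods
is the star surface, where the density is not smooth and the fluid equations
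degenerate. Most programs fill the exterior with an artificial atmosphere,
and clean convergence is often lost~\cite{Schoepe}.

Tichy, Ji, Adhikari, Rashti and Pirog~\cite{Nmesh} showed numerically that a
positivity limiter and a filter suffice to evolve single stars on a fixed
metric with their program \texttt{Nmesh}. Their limiter scales the conserved
variables toward their element averages. It imposes a density floor, and it
gives up conservation whenever an average is itself unphysical. Later
\texttt{Nmesh} evolutions with a dynamical metric use an atmosphere
again~\cite{Adhikari,Tichy26}.

Other works address parts of this problem. Vacuum treatments and algorithms
for exact mass conservation have been tested in binary
simulations~\cite{Poudel,Daszuta}. Surface tracking has been tested in one
space dimension~\cite{Westernacher,Marshall}. Wu~\cite{Wu} and Cao, Peng and
Wu~\cite{Cao} have constructed high order schemes that provably keep the
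fluid physical, but they regard the metric as given and do not bound the
error. The convergence theorems with a matter coupled metric that we know of
assume a symmetry. Examples are those for spherical fluids without a
surface~\cite{Groah,Vogler} and for spherical scalar fields~\cite{Dwivedi}.

The purpose of this paper is to give a conservative method without floor or
atmosphere, and to prove that it converges when the metric is evolved as
well. To our knowledge, this is the first error estimate for any
discretization of the 3+1 dimensional Einstein--Euler equations with star
surfaces. For the equation of state (EoS) and the $5\times5\times5$ points
per element used in~\cite{Nmesh}, the density converges at second order in
$L^2$. Piecewise polynomials on the same mesh cannot even represent the
density to better than order $3/2$.

Several ingredients are borrowed. We use Godunov's entropy
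variables~\cite{Godunov} in a Galerkin method~\cite{Hughes}, with a flux that
satisfies Tadmor's condition~\cite{Tadmor}. Our minimization is an entropy
closure~\cite{Levermore}, applied in space rather than in velocity, and
partially regularized as in~\cite{Alldredge}. The redshifted enthalpy has
been used for stars in~\cite{Kastaun}, and a potential whose positive part
gives the amount of fluid is familiar from shallow water
flows~\cite{Casulli}. The matter error is measured by a relative
energy~\cite{Dafermos}, which has been used to prove uniqueness for Newtonian
flows with vacuum~\cite{Luo,Ghoshal}. The relation between convexity and
causality is discussed in~\cite{Geroch,Gavassino}. Our filter and its
interpolation operator come from local projection
stabilization~\cite{Becker,Matthies}. The new part is an estimate that holds
across the surface, needs no pointwise bound on the numerical density or
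Lorentz factor, and is accurate enough to control the nonlinear feedback
through the metric.

The method is described in Sec.~\ref{methods}. We state and prove the
convergence result in Sec.~\ref{results}, and discuss its scope in
Sec.~\ref{discussion}. Two technical steps are carried out in the appendices.
We set $G=c=1$. The indices $a,b,c$ refer to spacetime and $i,j$ to space. We
write $\partial$ for all four coordinate derivatives, $\partial_x$ for the
spatial ones, and a dot for $\partial_t$. Furthermore $y_+=\max(y,0)$,
$(\cdot,\cdot)$ and $\|\cdot\|$ are the spatial $L^2$ product and norm with
respect to $d^3x$, and $\|\cdot\|_1$ is the $L^1$ norm.

\section{Numerical methods}
\label{methods}

The domain $\Omega$ is a cube, divided into equal cubic elements $K$ of side
$\ell$. We denote by $Q_N$ the polynomials of degree at most $N$ in each
coordinate, and by an overbar the average over an element.

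\subsection{The Einstein--Euler equations}
\label{equations}

For cold or isentropic matter, the rest-mass density $\rho$ and the pressure
$P$ are functions of the specific enthalpy $h$, with $dP=\rho\,dh$. We allow
$h$ to be any real number and set $\rho=P=0$ for $h\le1$. We assume that
$\rho$ is locally Lipschitz on $\mathbb{R}$, and $C^1$ with $\rho'>0$ for
$h>1$. We also assume that
\begin{equation}
k(h):=\frac{dP}{d\rho}=\frac{\rho}{\rho'}\quad(h>1),\qquad
k(h):=0\quad(h\le1)
\end{equation}
is Lipschitz on $\mathbb{R}$, and that the sound speed obeys $c_s^2=k/h\le1$.
The last condition says that $\rho'\ge\rho/h$, so that $\rho/h$ is
nondecreasing for $h>1$. All of this holds for the polytropes
$P=\kappa\rho^{1+1/n}$ with $n\ge1$, for which
\begin{equation}
\rho=\left[\frac{(h-1)_+}{(n+1)\kappa}\right]^n,\qquad k=\frac{(h-1)_+}{n}.
\end{equation}

The metric $g_{ab}$ has lapse $\alpha$, shift $\beta^i$ and positive definite
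3-metric $\gamma_{ij}$. Our primitive variables are $V=(\mu,w^i)$, where
$\mu=h/u^0$ and $w^i=u^i/u^0$. With $w^0=1$, we obtain the enthalpy and the
four-velocity from
\begin{equation}
\sigma=\sqrt{-g_{ab}w^aw^b},\qquad h=\mu/\sigma,\qquad u^a=w^a/\sigma .
\end{equation}
We call $V$ admissible if $w^a$ is timelike. The admissible $V$ form a convex
set. Each of them describes either physical matter or, if $\mu\le\sigma$,
exact vacuum. The baryon current and stress-energy tensor are $J^a=\rho u^a$
and $T^{ab}=\rho hu^au^b+Pg^{ab}$. Both derive from the potential
$\Psi^a=\sg\,Pw^a$, since
\begin{equation}
\label{potential}
F^a:=\frac{\partial\Psi^a}{\partial V}=\sg\,(J^a,T^a{}_j),\qquad
\frac{\partial\Psi^a}{\partial g_{bc}}=\frac12\sg\,T^{bc}w^a .
\end{equation}
Here $F^0=\sqrt\gamma\,(D,S_j)$ contains the usual conserved variables. The
Euler equations read
\begin{equation}
\partial_aF^a=s,\qquad
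s=\left(0,\tfrac12\sg\,T^{bc}\partial_jg_{bc}\right).
\end{equation}

We write the generalized harmonic Einstein equations~\cite{Lindblom} in the
second order form
\begin{equation}
\label{einstein}
\ddot g_{ab}-2\beta^i\partial_i\dot g_{ab}
-\partial_i(A^{ij}\partial_jg_{ab})=\mathcal{S}_{ab},
\end{equation}
where $A^{ij}=\alpha^2\gamma^{ij}-\beta^i\beta^j$ and
\begin{equation}
\mathcal{S}_{ab}=\mathcal{Q}_{ab}(t,x,g,\partial g)
+16\pi\alpha^2\left(T_{ab}-\tfrac12g_{ab}T^c{}_c\right).
\end{equation}
The matrix $A^{ij}$ is positive definite when $g_{00}<0$. We need only that
$\mathcal{Q}$ is continuous, and Lipschitz in $(g,\partial g)$ on compact
sets. This is true for a prescribed $C^1$ gauge source $H_a(t,x)$ and for a
smooth $H_a(t,x,g)$, with or without constraint damping.

\subsection{The DG method for the matter}

In each element we evolve four polynomials $U=(U^D,U_j)$ in $Q_N$. For all
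test functions $\phi\in Q_N^4$ we require
\begin{equation}
\label{dg}
\int_K\dot U\cdot\phi
=\int_K\left(F^i\cdot\partial_i\phi+s\cdot\phi\right)
-\oint_{\partial K}\hat F\cdot\phi .
\end{equation}
As in~\cite{Nmesh}, the volume element, the surface element and the outward
normal $n_i$ are those of the flat metric. The numerical metric $g$ will be
continuous. We use the Lax--Friedrichs flux with the speed of light,
\begin{equation}
\label{flux}
\hat F=\xi^+_aF^a(V_{\rm in})-\xi^-_aF^a(V_{\rm adj}),\qquad
\xi^\pm_a=\tfrac12(\lambda,\pm n_i),
\end{equation}
where $\lambda=\alpha\sqrt{\gamma^{ij}n_in_j}+|\beta^in_i|$, and $V_{\rm in}$
and $V_{\rm adj}$ are the values from the element and its neighbor. With this
$\lambda$, we have $\xi^\pm_aX^a\ge0$ for every $X^a$ in the closed future
light cone. On $\partial\Omega$ the adjacent state is vacuum.

\subsection{Recovering the primitive variables without a limiter}
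\label{recovery}

To evaluate $F^a$ and $s$ we need $V$. Rather than solving for it point by
point, we determine a polynomial $V\in Q_N^4$ for the whole element. Let
$\varepsilon>0$ and
\begin{equation}
G_K(V,g)=\int_K\Psi^0+\varepsilon B_K,\qquad
B_K(V,g)=\int_K\left[\tfrac12(\mu-\bar\mu)^2+\sigma^{-6}\right].
\end{equation}
We define $V$ by minimizing
\begin{equation}
\label{minimize}
G_K(V,g)-\int_KU\cdot V
\end{equation}
over all $V\in Q_N^4$ that are admissible on the closed element. This problem
is convex, so it is equivalent to
\begin{equation}
\label{moments}
\int_KU\cdot\phi=\int_KF^0(V,g)\cdot\phi+\varepsilon\,\partial_VB_K[\phi]
\qquad\mbox{for all }\phi\in Q_N^4 .
\end{equation}
Thus $U$ only stores moments of the matter fields, and its point values need
not be physical. The density $\rho(h)$ is not a polynomial, and it can vanish
in any part of an element. The term $\varepsilon B_K$ fixes $V$ in empty
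regions and keeps $w^a$ timelike. It does not appear in $J^a$ or $T^{ab}$,
and our estimates are uniform as $\varepsilon\to0$. The following is proved
in Appendix~\ref{app-recovery}.

\begin{lemma}
\label{lem-recovery}
If $\bar U^D\ge0$, then~\eqref{minimize} has exactly one minimizer with
$\max_Kh\ge1$, and it depends continuously on $(U,g)$. If there are other
minimizers, then all of them are vacuum on $K$ and they differ by constants in
$\mu$. If $U$ and $g$ are $C^1$ in time, so is the minimum value, and its
time derivative can be computed with $V$ held fixed.
\end{lemma}

We always take this minimizer. Since $B_K$ does not change when a constant is
added to $\mu$, Eq.~\eqref{moments} gives
$\int_KU^D=\int_K\sqrt\gamma\,D$. By Eq.~\eqref{dg}, the baryonic mass of an
element therefore changes only by the fluxes through its faces. It is exactly
conserved for every $\varepsilon$.

To define the equations for all $U$, we replace $\bar U^D$ by $(\bar U^D)_+$
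in~\eqref{minimize}. This replacement never acts on a solution. If
$\bar U^D\le0$, the element is empty, and $\hat F^D=-\xi^-_a\sg\,J^a_{\rm
adj}\le0$ on its faces. Hence $\bar U^D$ cannot decrease, and it stays
nonnegative if it starts so.

\subsection{Filtered spectral elements for the metric}

Each component of $g$ is continuous on $\bar\Omega$ and lies in $Q_N$ on each
element. Let $\Pi f$ be $f$ minus its elementwise $L^2$ projection onto
$Q_{N-2}$. On $Q_N$, this selects the Legendre modes of degree $N-1$ or $N$
in at least one direction. We fix any $\nu>0$ and require
\begin{equation}
\label{sem}
(\ddot g,\psi)_{\rm GL}-2(\beta^i\partial_i\dot g,\psi)
+(A^{ij}\partial_jg,\partial_i\psi)
+\frac{\nu}{\ell}(\Pi\dot g,\Pi\psi)=(\mathcal{S},\psi)
\end{equation}
for all continuous, piecewise $Q_N$ functions $\psi$ that vanish on
$\partial\Omega$. The subscript GL indicates Gau\ss--Lobatto quadrature with
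$N+1$ points per direction, so that the mass matrix is diagonal. The term
with $\nu$ is a filter.

Data are supplied through an interpolation operator $I$. In one dimension,
$If$ is the polynomial of degree $N$ that has the same end point values as
$f$ and the same moments up to degree $N-2$. In three dimensions we take the
tensor product, which maps continuous functions to continuous functions. If
$(g^\star,V^\star)$ is the solution to be computed, we define
\begin{equation}
\tilde g=Ig^\star,\qquad \tilde V=IV^\star .
\end{equation}
At $t=0$ we set $g=\tilde g$ and $\dot g=\partial_t\tilde g$, and we compute
$U$ from Eq.~\eqref{moments} with $V=\tilde V$. On $\partial\Omega$ we impose
$g=\tilde g$.

Equations~\eqref{dg} and~\eqref{sem} form a system of ordinary differential
equations for $(U,g,\dot g)$ with a continuous right hand side. Evaluating it
requires communication only between elements that touch.

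\section{Convergence results}
\label{results}

\subsection{The error estimate}

We consider fields $(g^\star,V^\star)$ on $[0,t_f]\times\bar\Omega$, where
$t_f$ need not be small. The stars occupy the region $h^\star>1$, and
$d(t,x)$ denotes the spatial distance to their surface $h^\star=1$. We say
that $f$ is of class $q$ if two conditions hold. First, $f\in C^{j,\vartheta}$
with $j+\vartheta=q$ and $0<\vartheta\le1$. Second, $f$ is $C^{N+1}$ away from
the surface, with $|\partial^mf|\le Cd^{\,q-m}$ for $q<m\le N+1$. We make the
following assumptions.
\begin{enumerate}
\item[(A1)] The metric $g^\star$ has spacelike slices and $g^\star_{00}<0$,
and $V^\star$ is admissible. Equation~\eqref{einstein} holds everywhere, and
the Euler equations hold inside the stars.
\item[(A2)] We have $h^\star<1$ on $\partial\Omega$, and
$\partial_xh^\star\neq0$ on the surface.
\item[(A3)] For some $r>3/2$, $g^\star$ is of class $r+1$ and $V^\star$ is of
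class $r+1/2$.
\end{enumerate}
The gradient condition in (A2) is the physical vacuum
condition~\cite{Disconzi}, which says that the surface gravity does not
vanish. Outside the stars $V^\star$ obeys no equation, so any regular vacuum
continuation can be used.

For a polytrope, $\rho^\star$ vanishes like $d^n$, and two derivatives of
$g^\star$ behave in the same way. The natural value in (A3) is thus $r=n+1$.
In particular, $r=2$ is allowed whenever $g^\star$ and $V^\star$ are $C^2$
across the surface and smooth up to it from both sides.

\begin{theorem}
Assume (A1)--(A3), and let $N>r+3/2$. There are constants $C$ and $\ell_0>0$
such that the following holds for all $\ell\le\ell_0$ and
$0<\varepsilon\le\ell^{2r}$. Equations~\eqref{dg} and~\eqref{sem} have a
solution, every solution extends to $[0,t_f]$, and on this interval
\begin{equation}
\label{main}
\|g-g^\star\|+\|\partial(g-g^\star)\|
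+\|J-J^\star\|_1+\|T-T^\star\|_1\le C\ell^{r}.
\end{equation}
For the $n=1$ polytrope we also have $\|\rho-\rho^\star\|\le C\ell^r$. The
baryonic mass that leaves $\Omega$ is at most $C\ell^{2r}$. So is the mass in
the region $d\ge d_0$ outside the stars, for any fixed $d_0>0$, with $C$ and
$\ell_0$ then depending on $d_0$.
\end{theorem}

The proof takes up the next four subsections. Constants $c,C>0$ may depend on
the exact solution, the EoS, $\mathcal{Q}$, $N$, $\nu$ and $t_f$, but not on
$\ell$ or $\varepsilon$.

\subsection{The relative energy current}

We first compare two admissible states $V$ and $\tilde V$ at one point,
\emph{in the same metric} $g$. A tilde on a matter quantity means that it is
computed from $(\tilde V,g)$, and $\Delta X=X-\tilde X$. We define
\begin{equation}
\R^a(V,\tilde V)=\tilde\Psi^a-\Psi^a-F^a\cdot(\tilde V-V).
\end{equation}
Let us write $u^a=W\tilde u^a+z^a$ with $z^a\tilde u_a=0$, so that
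$|z|^2:=z^az_a=W^2-1$. From $\mu J^a+T^a{}_bw^b=Pw^a$ we find
$\R^a=\sg\,\tilde\sigma R^a$, where
\begin{equation}
\label{R}
R^a=-\tilde h\,\Delta J^a-\Delta T^{ab}\tilde u_b
=\rho(hW-\tilde h)u^a-\Delta P\,\tilde u^a .
\end{equation}
We measure the distance between the two states by $e=-R^a\tilde u_a$.

\begin{lemma}
\label{lem-causal}
The vector $\R^a$ lies in the closed future light cone. In particular,
$\Psi^0$ is convex in $V$.
\end{lemma}

\begin{proof}
Let $V_y=V+y(\tilde V-V)$. Since $F^a$ is locally Lipschitz, Taylor's formula
gives $\R^a=\int_0^1(1-y)\,\partial_yF^a\cdot\partial_yV_y\,dy$. The
integrand vanishes almost everywhere in the set where $h\le1$. Elsewhere we
use $\mu=\sigma h$, $w^b=\sigma u^b$ and $\partial_yw^0=0$ to obtain
\begin{align}
\partial_yF^a\cdot\partial_yV_y
&=\sg\left[\partial_yJ^a\,\partial_y(\sigma h)
+\partial_yT^a{}_b\,\partial_y(\sigma u^b)\right]\nonumber\\
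&=\sg\,\sigma\left[\left(\rho'(\partial_yh)^2+\rho h|\partial_yu|^2\right)u^a
+2\rho\,\partial_yh\,\partial_yu^a\right].
\end{align}
The terms with $\partial_y\sigma$ cancel because
$h\,\partial_yJ^a+u^b\partial_yT^a{}_b=0$. Now $\partial_yu^a$ is orthogonal
to $u^a$, and $\rho'\ge\rho/h$ implies
$2\rho|\partial_yh||\partial_yu|\le\rho'(\partial_yh)^2+\rho h|\partial_yu|^2$.
So the integrand lies in the cone, and hence the integral does too.
\end{proof}

In the next two lemmas, $(\tilde V,g)$ ranges over a compact set of
admissible pairs, while $V$ is \emph{any} admissible state.
Lemma~\ref{lem-causal} then gives $|R^a|\le Ce$ and $e\le C\R^0$.

\begin{lemma}
\label{lem-coercive}
We have
\begin{align}
\rho h|z|^2+(1-\tilde h)_+\,\rho+|\Delta P-k(\tilde h)\Delta\rho|&\le Ce,
\label{quadratic}\\
|\Delta\rho|+\rho|z|+|\Delta J|+|\Delta T|&\le C(\sqrt e+e).
\label{linear}
\end{align}
\end{lemma}

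\begin{proof}
Let $\omega=W-1$ and
\begin{equation}
\chi=\rho(h-\tilde h)-\Delta P=\int_{\tilde h}^h(y-\tilde h)\rho'(y)\,dy\ge0 .
\end{equation}
Equation~\eqref{R} gives
$e=\chi+\rho h(\omega^2+\omega)-\rho\omega(\tilde h-h)$. The last term can be
negative only if $\tilde h>h>1$. In that case $\rho'(y)\ge\rho(y)/y\ge\rho/h$
for $y\ge h$, so that $\chi\ge\rho(\tilde h-h)^2/(2h)$. It follows that
\[
\rho\omega(\tilde h-h)\le\omega\sqrt{2\rho h\chi}
\le(\chi+\rho h\omega^2)/\sqrt2 .
\]
Since $|z|^2=\omega^2+2\omega$, we find in all cases that
\begin{equation}
\label{coercive}
e\ge\tfrac14\left(\chi+\rho h|z|^2\right).
\end{equation}
The integral for $\chi$ shows that $(1-\tilde h)_+\rho\le\chi$. Moreover
\[
\Delta P-k(\tilde h)\Delta\rho
=\int_{\tilde h}^h\left[k(y)-k(\tilde h)\right]\rho'(y)\,dy ,
\]
which is at most $C\chi$ in magnitude because $k$ is Lipschitz. This
proves~\eqref{quadratic}.

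Next we split $\Delta\rho=\int_{\tilde h}^h\rho'\,dy$ at $|y-\tilde h|=\tau$.
This gives $|\Delta\rho|\le C\tau+\chi/\tau$ for every $0<\tau\le1$, and thus
$|\Delta\rho|\le C(\sqrt\chi+\chi)$. Hence $\rho\le C(1+e)$ and
$\rho|z|\le\sqrt{4\rho e}\le C(\sqrt e+e)$. The bound on $\Delta J$ follows
from
\begin{equation}
\label{DeltaJ}
\Delta J^a=(\Delta\rho+\rho\omega)\tilde u^a+\rho z^a .
\end{equation}
Equation~\eqref{R} then bounds $\Delta T^{ab}\tilde u_b$. The part of
$\Delta T^{ab}$ orthogonal to $\tilde u$ is
$\rho hz^az^b+\Delta P(g^{ab}+\tilde u^a\tilde u^b)$, which is bounded
by~\eqref{quadratic} and the estimate for $\Delta\rho$.
\end{proof}

Now let $\tilde V$ and $g$ be fields with bounded first derivatives, and let
$\nabla$ be the covariant derivative of $g$. The growth of the relative energy
will be governed by
\begin{equation}
\Sigma=\Delta J^a\nabla_a\tilde\mu+\Delta T^{ab}\nabla_a\tilde w_b .
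\end{equation}
We also introduce the residuals
\begin{equation}
Z=\tilde u^a\nabla_a\tilde h+k(\tilde h)\nabla_a\tilde u^a,\qquad
Z_a=\tilde u^b\nabla_b(\tilde h\tilde u_a)+\nabla_a\tilde h .
\end{equation}
Where $\tilde h>1$, we have $\nabla_a\tilde J^a=\rho'(\tilde h)Z$ and
$\nabla_b\tilde T^b{}_a=\tilde h\tilde u_a\nabla_b\tilde J^b+\tilde\rho Z_a$.
There the Euler equations are equivalent to $Z=Z_a=0$.

\begin{lemma}
\label{lem-source}
If $|Z|+|Z_a|\le C[(1-\tilde h)_++\delta]$ with $0\le\delta\le C$, then
$|\Sigma|\le C(e+\delta^2)$.
\end{lemma}

\begin{proof}
We insert $\tilde\mu=\tilde\sigma\tilde h$ and
$\tilde w_b=\tilde\sigma\tilde u_b$, and write
$\tilde a_b=\tilde u^a\nabla_a\tilde u_b$. Since
$\tilde u^b\nabla_a\tilde u_b=0$,
\[
\Delta T^{ab}\nabla_a\tilde u_b
=\rho hWz^b\tilde a_b+\rho hz^az^b\nabla_a\tilde u_b
+\Delta P\,\nabla_a\tilde u^a .
\]
We combine this with Eqs.~\eqref{R} and~\eqref{DeltaJ}, and note that
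$\rho(hW-\tilde h)z^b\tilde a_b=R^b\tilde a_b$. The result is
\begin{align}
\Sigma={}&-R^a\nabla_a\tilde\sigma
+\tilde\sigma\Big[R^b\tilde a_b+\rho\omega\,\tilde u^a\nabla_a\tilde h
+\rho hz^az^b\nabla_a\tilde u_b
+\big(\Delta P-k(\tilde h)\Delta\rho\big)\nabla_a\tilde u^a\Big]\nonumber\\
&+\tilde\sigma\left[\Delta\rho\,Z+\rho z^aZ_a\right].
\end{align}
The first line is bounded by $Ce$. The second is bounded by
$C(|\Delta\rho|+\rho|z|)[(1-\tilde h)_++\delta]$. Where $\tilde h<1$ we have
$\Delta\rho=\rho$. Together with $\rho|z|\le\rho+\rho|z|^2$
and~\eqref{quadratic}, this bounds the part with $(1-\tilde h)_+$ by $Ce$.
By~\eqref{linear}, the part with $\delta$ is at most
$C\delta(\sqrt e+e)\le C(e+\delta^2)$.
\end{proof}

\subsection{The matter error}
\label{matter}

From here on, $(U,V,g)$ is a numerical solution and $\tilde V=IV^\star$. We
write
\begin{equation}
\theta=g-\tilde g,\qquad\eta=g^\star-\tilde g,\qquad\zeta=V^\star-\tilde V .
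\end{equation}
Appendix~\ref{app-interp} shows that $\eta$, $\zeta$ and their first
derivatives tend to zero uniformly as $\ell\to0$, and that
\begin{equation}
\label{interp}
\begin{aligned}
\|\zeta\|+\|\partial\zeta\|&\le C\ell^{r},\\
\|\eta\|+\|\partial\eta\|+\|\Pi\partial_t\tilde g\|&\le C\ell^{r+1/2},\\
\|\partial\dot\eta\|+\|\Pi\partial_t^2\tilde g\|&\le C\ell^{r-1/2}.
\end{aligned}
\end{equation}
For the moment we consider only a time interval $[0,t_1]$ on which
\begin{equation}
\label{bootstrap}
|\theta|+|\partial\theta|\le\delta_0\quad\mbox{in all elements}.
\end{equation}
We fix $\delta_0$ and $c_0>0$ so small that three things hold for small
$\ell$. The pair $(\tilde V,g)$ stays in a fixed compact set of admissible
pairs, $A^{ij}$ is uniformly positive definite, and $\tilde V+(c_0,0)$ is a
vacuum state on $\partial\Omega$. The two error energies are
\begin{align}
E_g&=\tfrac12(\dot\theta,\dot\theta)_{\rm GL}
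+\tfrac12(A^{ij}\partial_j\theta,\partial_i\theta),\\
E_m&=\sum_K\left[G_K(\tilde V,g)-G_K(V,g)-\int_KU\cdot(\tilde V-V)\right]
=\int_\Omega\R^0+\varepsilon\mathcal{B}.
\end{align}
In the last step we have used Eq.~\eqref{moments} and defined
$\mathcal{B}=\sum_K\big(-\Delta B_K-\partial_VB_K[\tilde V-V]\big)$, which is
nonnegative because $B_K$ is convex. Both energies vanish at $t=0$.

The GL norm is equivalent to the $L^2$ norm on $Q_N$, and $\theta=0$ on
$\partial\Omega$. So $E_g$ is equivalent to
$\|\theta\|^2+\|\partial\theta\|^2$, and the function
\begin{equation}
\delta=|\zeta|+|\partial\zeta|+|g-g^\star|+|\partial(g-g^\star)|
\end{equation}
satisfies $\delta\le C$ and $\|\delta\|^2\le C(E_g+\ell^{2r})$.

By Lemma~\ref{lem-recovery}, we can differentiate $E_m$ with $V$ held fixed.
Equations~\eqref{potential} and~\eqref{moments} give
\begin{equation}
\label{Em1}
\dot E_m=\int_\Omega\dot U\cdot(V-\tilde V)
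-\int_\Omega\left[\Delta F^0\cdot\partial_t\tilde V
+\tfrac12\sg\,\Delta T^{bc}\dot g_{bc}\right]-\varepsilon Y,
\end{equation}
where $Y=\sum_K\big((\Delta\partial_VB_K)[\partial_t\tilde V]
+(\Delta\partial_gB_K)[\dot g]\big)$. For the first term we use
Eq.~\eqref{dg} with $\phi=V-\tilde V$. Equation~\eqref{potential} implies
$F^i\cdot\partial_iV+s\cdot V=\partial_i\Psi^i$. The same identity holds for
$\tilde V$, and $\int_\Omega\partial_i\tilde\Psi^i=0$ because $\tilde\Psi^i$
is continuous and vanishes on $\partial\Omega$. Hence the volume terms of
Eq.~\eqref{dg} add up to
\[
\sum_K\oint_{\partial K}n_i\Psi^i
-\int_\Omega\left[\Delta F^i\cdot\partial_i\tilde V
+\tfrac12\sg\,\Delta T^{bc}\tilde w^i\partial_ig_{bc}\right].
\]
Since $\sg\,\Sigma=\Delta F^a\cdot\partial_a\tilde V
+\frac12\sg\,\Delta T^{bc}\tilde w^a\partial_ag_{bc}$, Eq.~\eqref{Em1} becomes
\begin{equation}
\label{Em2}
\dot E_m=-\int_\Omega\sg\,\Sigma-\varepsilon Y
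+\sum_K\oint_{\partial K}\left[n_i\Psi^i-\hat F\cdot(V-\tilde V)\right].
\end{equation}
We now estimate its three terms.

\textit{The volume term.} The residuals $Z$ and $Z_a$ of the exact solution
are Lipschitz, since $g^\star$ and $V^\star$ are $C^2$. They vanish in the
stars, so outside they are at most $Cd$. By (A2) and compactness,
$d\le C(1-h^\star)$ there. Passing from $(V^\star,g^\star)$ to $(\tilde V,g)$
changes the residuals and the enthalpy by at most $C\delta$. Thus
Lemma~\ref{lem-source} applies, and
$\int_\Omega\sg\,|\Sigma|\le C(E_m+\|\delta\|^2)$.

\textit{The regularization term.} The derivatives of $\sigma^{-6}$ with
respect to $w^j$ and $g_{bc}$ are $6\sigma^{-8}w_j$ and $3\sigma^{-8}w^bw^c$.
A timelike vector with $w^0=1$ is bounded, so
$|Y|\le C\int_\Omega(1+|\mu-\bar\mu|+\sigma^{-8})$. Because $\sigma^2$ is
concave in $w^j$, we have $-2w_j(\tilde w^j-w^j)\ge\tilde\sigma^2-\sigma^2$.
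This gives
\[
\mathcal{B}\ge\int_\Omega\left[\tfrac12\big(\Delta(\mu-\bar\mu)\big)^2
+3\tilde\sigma^2\sigma^{-8}-4\sigma^{-6}\right].
\]
Since $\tilde\sigma\ge c$, it follows that
\begin{equation}
\label{barrier}
\int_\Omega\left(|\mu-\bar\mu|+\sigma^{-8}\right)\le C(1+\mathcal{B}),
\end{equation}
and so $\varepsilon|Y|\le C(\varepsilon+E_m)$.

\textit{The face terms.} On an interior face, $\tilde V$ cancels between the
two sides. Inserting Eq.~\eqref{flux} and
$n_i\Psi^i=(\xi^+_a-\xi^-_a)\Psi^a$, we are left with
\begin{equation}
\label{face}
n_i(\Psi^i_{\rm in}-\Psi^i_{\rm adj})+\hat F\cdot(V_{\rm adj}-V_{\rm in})
=-\xi^+_a\R^a(V_{\rm in},V_{\rm adj})-\xi^-_a\R^a(V_{\rm adj},V_{\rm in}).
\end{equation}
This is nonpositive by Lemma~\ref{lem-causal}. On $\partial\Omega$ we may
represent the adjacent vacuum by $V_{\rm adj}=\tilde V+(c_0,0)$. The
integrand in Eq.~\eqref{Em2} is then the expression~\eqref{face} minus
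$c_0\hat F^D$, where $\hat F^D\ge0$ is the outgoing mass flux.

Collecting these bounds and using $\varepsilon\le\ell^{2r}$, we obtain
\begin{equation}
\label{matter-estimate}
\dot E_m+c_0\oint_{\partial\Omega}\hat F^D\le C(E_m+E_g+\ell^{2r}).
\end{equation}

\subsection{The metric error}

We subtract the weak form of Eq.~\eqref{einstein} for $g^\star$ from
Eq.~\eqref{sem}. This yields
\begin{equation}
\label{theta}
(\ddot\theta,\psi)_{\rm GL}-2(\beta^i\partial_i\dot\theta,\psi)
+(A^{ij}\partial_j\theta,\partial_i\psi)
+\frac\nu\ell(\Pi\dot\theta,\Pi\psi)=X_1+X_2+X_3+X_4,
\end{equation}
with
\begin{align*}
X_1&=(\ddot\eta,\psi)+(\partial_t^2\tilde g,\psi)
-(\partial_t^2\tilde g,\psi)_{\rm GL}
-\frac\nu\ell(\Pi\partial_t\tilde g,\Pi\psi),\\
X_2&=-2(\beta^i\partial_i\dot\eta,\psi)+(A^{ij}\partial_j\eta,\partial_i\psi),\\
X_3&=\big(2(\beta-\beta^\star)^i\partial_i\dot g^\star
+\partial_i[(A-A^\star)^{ij}\partial_jg^\star],\psi\big),\\
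X_4&=(\mathcal{S}-\mathcal{S}^\star,\psi).
\end{align*}
In $X_3$ we have integrated by parts, using that $g$ is continuous.

The size of $\ddot\eta$ is only $\ell^{r-1/2}$, which for $r=2$ would just
fail to close the argument below. The filter recovers the missing half order.
On each element, $\ddot\eta$, $\partial_i\dot\eta$ and $\partial_i\eta$ are
orthogonal to $Q_{N-2}$ (see Appendix~\ref{app-interp}). Also, the GL rule is
exact if one factor lies in $Q_{N-2}$ and the other in $Q_N$, so the
quadrature error involves only $\Pi\partial_t^2\tilde g$ and $\Pi\psi$.
With~\eqref{interp} we get
\[
|X_1|\le C\ell^{r-1/2}\|\Pi\psi\| .
\]
In $X_2$ we replace $\beta^i$ and $A^{ij}$ by their element averages, from
which they differ by at most $C\ell$ because of~\eqref{bootstrap}. In the
terms with the averages, $\psi$ can be replaced by $\Pi\psi$. Using the
inverse inequality $\|\partial_xp\|\le C\ell^{-1}\|p\|$ for $p\in Q_N$, we find
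\[
|X_2|\le C\left(\|\partial_x\dot\eta\|+\ell^{-1}\|\partial_x\eta\|\right)
\left(\|\Pi\psi\|+\ell\|\psi\|\right)
\le C\ell^{r-1/2}\left(\|\Pi\psi\|+\ell\|\psi\|\right).
\]
Since $g^\star$ is $C^2$, we have $|X_3|\le C\|\delta\|\|\psi\|$. Finally,
$T^{ab}$ is locally Lipschitz in $(V,g)$, so $|\tilde T-T^\star|\le C\delta$.
With~\eqref{linear}, this gives
\[
|X_4|\le C\int_\Omega(\delta+\sqrt e+e)|\psi| .
\]

We now choose $\psi=\dot\theta$. It is bounded by~\eqref{bootstrap}, so
$|X_4|\le C(\|\delta\|^2+E_g+E_m)$. This is why no pointwise bound on the
numerical matter is needed. The left hand side of Eq.~\eqref{theta} equals
\[
\dot E_g-\tfrac12(\dot A^{ij}\partial_j\theta,\partial_i\theta)
+(\partial_i\beta^i\,\dot\theta,\dot\theta)
+\frac\nu\ell\|\Pi\dot\theta\|^2 .
\]
The two middle terms are bounded by $CE_g$. The last one absorbs the
contributions $C\ell^{r-1/2}\|\Pi\dot\theta\|$, at the cost of $C\ell^{2r}$.
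We arrive at
\begin{equation}
\label{metric-estimate}
\dot E_g\le C(E_g+E_m+\ell^{2r}).
\end{equation}

\subsection{The coupled system}

By Peano's theorem the discrete equations have a local solution. Consider any
solution. Adding~\eqref{matter-estimate} and~\eqref{metric-estimate} and
applying Gr\"onwall's inequality, we obtain
\begin{equation}
\label{total}
E_g(t)+E_m(t)+c_0\int_0^t\!\oint_{\partial\Omega}\hat F^D\le C\ell^{2r}
\end{equation}
for as long as~\eqref{bootstrap} holds. The inverse inequality
$\max|p|\le C\ell^{-3/2}\|p\|$ then gives
$|\theta|+|\partial\theta|\le C\ell^{r-3/2}$. Since $r>3/2$, this is below
$\delta_0/2$ for small $\ell$. As $\theta$ and $\partial\theta$ vanish
initially, \eqref{bootstrap} can never fail. In addition,
Eqs.~\eqref{moments}, \eqref{linear} and~\eqref{barrier} bound $U$ for fixed
$\ell$. The solution thus stays in a compact subset of the domain of the
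differential equations, and extends to $t_f$.

The bound~\eqref{main} follows from~\eqref{total}, \eqref{interp},
\eqref{linear} and $\int_\Omega e\le CE_m$, because $\tilde\rho$, $\tilde J$
and $\tilde T$ differ from their exact values by at most $C\delta$. For the
$n=1$ polytrope, $\rho'\le1/(2\kappa)$ gives $\chi\ge\kappa(\Delta\rho)^2$,
so~\eqref{coercive} yields the $L^2$ bound on the density. The mass that
leaves $\Omega$ is bounded in~\eqref{total}. Outside the stars and at distance
$d\ge d_0$, we have $1-\tilde h\ge c$ for small $\ell$, since
$\tilde h\to h^\star$ uniformly. There~\eqref{quadratic} gives
$J^0\le C\rho(1+|z|^2)\le Ce$, so this region holds a mass of at most
$C\ell^{2r}$. This completes the proof of the theorem.\hfill$\square$

\subsection{The single TOV star}

The test case of~\cite{Nmesh} is a Tolman--Oppenheimer--Volkoff (TOV) star
with $n=1$ in isotropic coordinates. Here $V^\star=(\mu_0,0)$ is constant,
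with $\mu_0$ the lapse at the surface, and $h^\star=\mu_0/\alpha$ decreases
strictly through the surface. The lapse and the conformal factor solve second
order radial equations whose sources are Lipschitz, and smooth on either side
of the surface. So $g^\star$ is of class 3. With the gauge source
$H_a=-\Gamma_a(g^\star)$, assumptions (A1)--(A3) hold with $r=2$, and the
theorem applies for every $N\ge4$.

The resulting second order for $\rho$ is out of reach of any piecewise
polynomial density. To see this, take a patch of the surface that is a graph
$x^3=f(x^1,x^2)$ with $\partial_1f\ne0$ and the star below it. For small
$\ell$, the points $(x^1,x^2)$ at which $f$ lies in the middle half of an
element's $x^3$ range cover an area of at least $c$. Along the corresponding
segment of length $\ell$,
\[
\rho^\star=b\,(f-x^3)_++O(\ell^2),\qquad b\ge c .
\]
By scaling, the squared $L^2$ distance of this function from the polynomials
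of degree $N$ is at least $c\ell^3$. Integrating over $(x^1,x^2)$ gives
$\|\rho^\star-p\|\ge c\ell^{3/2}$ for every piecewise $Q_N$ function $p$.

If the metric is frozen at $g^\star$, as in the star tests of~\cite{Nmesh}, we
can take $\tilde V=(\mu_0,0)$ in Eq.~\eqref{Em2}. Then $\tilde w^a$ is a
Killing vector and $\Sigma=Y=0$, so $\dot E_m\le0$ for arbitrary initial data
and at any resolution. The unperturbed star is therefore preserved exactly.
For a perturbed star, \eqref{linear} bounds the deviation from equilibrium
for all time in terms of $E_m(0)$.

\subsection{Time integration}
\label{time}

For fixed $\ell$ and $\varepsilon$, the bound~\eqref{main} also holds, with
$2C$ in place of $C$, for any consistent explicit Runge--Kutta method. The
condition is that the time step and the errors in the right hand side, from
quadrature and minimization, are small enough.

To see this, multiply the right hand side by a cutoff that equals one near the
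compact set containing all solutions. The interpolated Runge--Kutta
approximations are then uniformly Lipschitz in time. By the Arzel\`a--Ascoli
theorem, any sequence of them with step and errors tending to zero has a
subsequence that converges uniformly to a solution of the cut off equations.
This limit solves the original equations while it is near the compact set, so
it never leaves that set, and the cutoff is eventually inactive. The claim
follows because the norms in~\eqref{main} are continuous in $(U,g,\dot g)$.
This argument gives no explicit bound on the time step.

\section{Discussion}
\label{discussion}

We have replaced the positivity limiter of~\cite{Nmesh} and the pointwise
primitive recovery by one convex minimization per element. The matter is
physical everywhere, no floor is needed, and baryonic mass is exactly
conserved. With a continuous, filtered discretization of the metric, the
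method provably converges for self-gravitating stars whose surfaces cross the
mesh. At the natural regularity of a polytrope the order is $n+1$, and
spurious ejecta vanish at order $2n+2$.

Three facts make the proof work. Matter that strays outside a star costs the
relative energy $(1-\tilde h)\rho$, and this controls the failure of the Euler
equations in the exterior. The surface is a level set of $\mu/\sigma$, so the
kink in the density never has to be approximated by polynomials. Lastly, the
filter gains half an order for the metric, which for $n=1$ lifts the rate
above the value $3/2$ needed to control the nonlinear terms.

The result has clear limits. It assumes a regular exact solution, which we
have verified only for the TOV star. It is therefore aimed at oscillating
stars and inspirals, and says nothing about a merger. Shock heating, jumps in
the sound speed, ergoregions and black holes are excluded. The mesh is
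uniform, the outer boundary values of the metric are taken as known, and the
constants may grow exponentially with $t_f$. The theorem is semi-discrete and
uses exact integrals, apart from the mass matrix of the metric. We have not
derived a Courant condition, and nearly empty elements may be stiff. The
method has not been implemented, so its cost remains to be measured.

\appendix

\section{About the primitive recovery}
\label{app-recovery}

Here we prove Lemma~\ref{lem-recovery}. Constants may now depend on $\ell$ and
$\varepsilon$, and they are locally uniform in $(U,g)$.

The function~\eqref{minimize} is $C^1$. It is convex by
Lemma~\ref{lem-causal}, whose proof does not use the recovery, and because
$\sigma^2$ is strictly concave in $w^i$. In fact $B_K$ is strictly convex
except along constant shifts of $\mu$.

If $\max_Kh<1$, we can raise $\mu$ by a constant until $\max_Kh=1$. This
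leaves $G_K$ unchanged and, as $\bar U^D\ge0$, does not
increase~\eqref{minimize}. So it suffices to minimize over the set
$\mathcal{D}$ of admissible $V\in Q_N^4$ with $\max_Kh\ge1$.

We claim that the sublevel sets of~\eqref{minimize} in $\mathcal{D}$ are
compact. The components $w^i$ are bounded because $w^a$ is timelike. Since
$\rho/h$ is nondecreasing and $\sigma\le\alpha$, we have $P\ge c\mu_+^2-C$,
and so
\[
G_K\ge c\int_K\left[\mu_+^2+(\mu-\bar\mu)^2\right]-C .
\]
In $\mathcal{D}$ the function $\mu$ is positive somewhere, so
$-\max_K|\mu-\bar\mu|\le\bar\mu\le\overline{\mu_+}$. All norms on $Q_N$ are
equivalent, and hence $G_K\ge c\int_K\mu^2-C$. The sublevel sets are therefore
bounded.

The metrics we use are Lipschitz, so on these sets $\sigma^2$ has a uniform
Lipschitz constant. If its minimum $\sigma_0^2$ is attained at $x_0$, then
\[
\int_K\sigma^{-6}\ge\int_K\left(\sigma_0^2+C|x-x_0|\right)^{-3}d^3x ,
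\]
which diverges as $\sigma_0\to0$. So $\sigma$ is bounded away from zero. This
proves the claim, and a minimizer exists. It minimizes over the open set of
all admissible $V$, and thus satisfies Eq.~\eqref{moments}.

By strict convexity, two minimizers differ by a constant in $\mu$, and by
Eq.~\eqref{moments} they have the same baryonic mass. If the one with the
larger $\mu$ had $\max_Kh>1$, its mass would be strictly larger. So two
distinct minimizers are both vacuum, and only the larger can lie in
$\mathcal{D}$.

For continuity, let $(U_m,g_m)\to(U,g)$. The minimizer $V$ for $(U,g)$ is
admissible for $g_m$ when $m$ is large, so the minimum values are bounded
above. By the bounds just proved, the minimizers $V_m$ have limit points, and
each of these lies in $\mathcal{D}$ and solves Eq.~\eqref{moments}.
Uniqueness gives $V_m\to V$.

Finally, let $\Phi(V,t)$ denote~\eqref{minimize} along a $C^1$ curve
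$(U(t),g(t))$, and let $\Phi_0(t)$ be its minimum. For $t'$ near $t$,
\[
\Phi(V(t'),t')-\Phi(V(t'),t)\le\Phi_0(t')-\Phi_0(t)
\le\Phi(V(t),t')-\Phi(V(t),t).
\]
Dividing by $t'-t$ and using the continuity of $V(t)$, we obtain
$\dot\Phi_0=\partial_t\Phi(V(t),t)$.

\section{On interpolation across the star surface}
\label{app-interp}

In one dimension, $I$ preserves $\int fp$ for all polynomials $p$ of degree at
most $N-2$. Integration by parts shows that it also preserves $\int f'p$. The
tensor product preserves products of such functionals. Hence $f-If$ and
$\partial_i(f-If)$ are orthogonal to $Q_{N-2}$ on each element. The operator
$I$ also commutes with $\partial_t$, reproduces $Q_N$, and is bounded in the
maximum norm on each element, uniformly in $\ell$. For $f\in C^2$, it follows
that $f-If$ and its first derivatives are $O(\ell)$ uniformly.

Now let $f$ be of class $q$ with $2<q<N-1/2$, and let $\varphi=\partial_t^mf$.
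We set $M=N+1$ for $m=0$, and $M=N-1$ for $m=1,2$. In each case $m+M\le N+1$
and $M>q-m+1/2$. Let $d_K=\max(\ell,\min_Kd)$. On each element there is a
polynomial $p_K$ of total degree less than $M$ with
\begin{equation}
\max_K|\varphi-p_K|\le C\ell^Md_K^{\,q-m-M}.
\end{equation}
If $\min_Kd\ge\ell$, this is Taylor's theorem with the assumed derivative
bounds. Otherwise we use the Taylor polynomial given by the H\"older
regularity, whose error is $C\ell^{q-m}$. For $m\le1$, the same bound holds
for $\ell\,|\partial_x(\varphi-p_K)|$.

By (A2), the region $d\le y$ has volume at most $Cy$, uniformly in time. We
group the elements according to $2^j\ell\le d_K<2^{j+1}\ell$ and find
\begin{equation}
\sum_K\ell^3\max_K|\varphi-p_K|^2
\le C\ell^{2(q-m)+1}\sum_{j\ge0}2^{j[1+2(q-m-M)]}\le C\ell^{2(q-m)+1}.
\end{equation}
We have $\varphi-I\varphi=(1-I)(\varphi-p_K)$, and for $m=1,2$ also
$\Pi I\varphi=\Pi I(\varphi-p_K)$. With the inverse inequality, it follows
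that each of
\[
\|\varphi-I\varphi\|\quad(m=0,1,2),\qquad
\ell\,\|\partial_x(\varphi-I\varphi)\|\quad(m=0,1),\qquad
\|\Pi I\varphi\|\quad(m=1,2)
\]
is at most $C\ell^{q-m+1/2}$. Taking $q=r+1$ for $g^\star$ and $q=r+1/2$ for
$V^\star$ gives~\eqref{interp}.

\end{document}
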